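# Short proofs of nondegeneracy and stable rigidity for the one-phase singular perturbation problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamburov proved that a density condition on the transition layer forces solutions of $\Delta u=f_\varepsilon(u)$ to grow linearly. He also proved that entire stable solutions satisfying this condition are one-dimensional below a critical dimension. We give short proofs of both theorems. The first proof uses no compactness argument. The second replaces the Audrito–Serra improvement-of-flatness theorem by two integral inequalities and a dyadic iteration.

## 1. Statements and previous work

Fix $f\in C_c^\infty([0,\infty))$ and constants $0<\tau<T$, $c_0>0$ such that
$$f\ge0,\qquad \operatorname{supp}f=[0,T],\qquad \int_0^T2f=1,\qquad c_0s\le f(s)\le s/c_0\ \text{ on }[0,\tau].$$
Put $f_\varepsilon(s)=\varepsilon^{-1}f(s/\varepsilon)$, $F(s)=\int_0^s2f$, $F_\varepsilon(s)=F(s/\varepsilon)$ and $F_0=1_{(0,\infty)}$. For $\varepsilon\geq0$ let
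$$I_\varepsilon(v)=\int|\nabla v|^2+F_\varepsilon(v).$$

If $\phi_t$ is the flow of $X\in C_c^\infty(\mathbb R^n;\mathbb R^n)$, the first and second *inner variations* of $I_\varepsilon$ at $v$ are the first two derivatives of $I_\varepsilon(v\circ\phi_t^{-1})$ at $t=0$. The energy is computed on a ball containing $\operatorname{supp}X$. We call $v$ *inner-stable* for $I_\varepsilon$ if, for every $X$, the first vanishes and the second is nonnegative.

The two main results of Kamburov [K, Theorems 1.2 and 1.6] are Theorems A and B below.

**Theorem A.** *Let $\kappa\in(0,1]$, $L>0$ and $\theta\in(0,\tau]$. There are $c=c(n,f,\kappa,L)>0$ and $M=M(n,f,\theta)>0$ with the following property. Let $0<\varepsilon\le1$, and let $0\le u\in C^2(B_2)$ solve $\Delta u=f_\varepsilon(u)$, with $u(0)\le T\varepsilon$. Assume that*
$$|\{u\le\tau\varepsilon/4\}\cap B_{r/2}(z)|\ge\kappa|B_{r/2}|\quad\text{whenever }\ \tau\varepsilon\le u(z)\le T\varepsilon,\ \ r\ge L\varepsilon,\ \ B_r(z)\subset B_1.\tag{1}$$
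*Then $\sup_{B_r(p)}u\ge cr$ whenever $p\in B_{1/4}$, $u(p)\ge\theta\varepsilon$, $r\ge2\max(L,M)\varepsilon$ and $B_r(p)\subset B_1$.*

An *inner-stable cone* is a nonzero, one-homogeneous Lipschitz function $v\ge0$ on $\mathbb R^n$ that is harmonic in $\{v>0\}$, is inner-stable for $I_0$, and satisfies, for some $c',\kappa'>0$ and all $r>0$,
$$\sup_{B_r(x)}v\ge c'r\ \text{ for }x\in\overline{\{v>0\}},\qquad |\{v=0\}\cap B_r(x)|\ge\kappa'|B_r|\ \text{ for }x\in\partial\{v>0\}.\tag{2}$$
It is *flat* if $v=(x\cdot e)^+$ for a unit vector $e$. As in [K], $n^*$ is the least dimension containing a nonflat inner-stable cone, and $n_e^*$ is the corresponding dimension for minimizing cones. It is known that $5\le n^*\le n_e^*\le7$; see Section 5.

**Theorem B.** *Let $u$ be a nonconstant positive solution of $\Delta u=f(u)$ in $\mathbb R^n$ that is inner-stable for $I_1$. Assume that, for some $\kappa\in(0,1]$ and $L>0$,*
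$$|\{u\le\tau/4\}\cap B_r(z)|\ge\kappa|B_r|\quad\text{whenever }\ \tau\le u(z)\le T,\ \ r\ge L.\tag{3}$$
*If $n\le n^*-1$, then $u(x)=V(x_n)$ in suitable Euclidean coordinates, where $V''=f(V)$, $V(0)=T$ and $V'(0)=1$.*

The word "nonconstant" is tacit in [K]. It is needed because constants larger than $T$ satisfy (3) vacuously.

### Previous work

Theorem B is a case of a conjecture of Fernández-Real and Ros-Oton [FR]. Audrito and Serra [AS] proved the version for minimizers, by showing that asymptotically flat entire solutions are one-dimensional. The theory of inner-stable cones is due to Buttazzo, Maiale, Mazzoleni, Tortone and Velichkov [BMMTV]. For the limiting Bernoulli problem, entire classical stable solutions have recently been classified in dimensions three to six [CFFS, FS, LZ]; those results are not used here. I know of no earlier proof of Theorem A or B other than the one in [K].

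### What is new

The new material is in the proofs.

1. **Nondegeneracy (Section 2).** In [K], growth away from the transition layer is obtained by a compactness argument and Caffarelli's asymptotic expansion at one-sided regular boundary points. We use a fixed number of applications of a Hopf-type estimate. The constants are computable, and every $\varepsilon\le1$ is allowed. On the layer itself we keep Kamburov's idea of using the Poincaré inequality (see also [KW]), but one dyadic inequality suffices.

2. **Blow-down (Section 3).** Rademacher's theorem gives convergence of the potential energy directly. Hausdorff convergence of the layers and explicit formulas for the inner variations are not needed.

3. **Rigidity (Section 4).** This is the main simplification. The proof in [K] finishes by invoking Caffarelli's flatness theorem and then the main theorem of [AS], which requires an improvement-of-flatness theory and a sliding argument. We instead prove the needed Liouville theorem, Theorem C, directly from stability. It does not recover the theorem of [AS], which assumes no stability.

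Sections 2–4 prove Theorems A and B using only textbook real analysis and linear elliptic theory. Free boundary regularity and the classification of cones enter only in the known numerical bounds on $n^*$.

## 2. Proof of Theorem A

Replace $u$ by $\varepsilon^{-1}u(\varepsilon\,\cdot)$ and put $R=1/\varepsilon\ge1$. Then $\Delta u=f(u)$ in $B_{2R}$ and $u(0)\le T$. Condition (1) holds with $\varepsilon=1$ and with $B_R$ in place of $B_1$. Put
$$d(x)=\operatorname{dist}(x,\{u\le T\})\le|x|.$$
Constants $c,C$ depend at most on $n,f,\kappa,L$.

### Standard facts

We first recall three estimates that do not use (1); see [CS, Chapter 1] and [AS].

Since $0\le f(s)\le Cs$, the function $u$ solves a linear equation $\Delta u=qu$ with $|q|\le C$. The Harnack inequality and the interior gradient estimate give
$$\sup_{B_{1/2}(x)}u+|\nabla u(x)|\le Cu(x)\quad\text{whenever the equation holds in }B_1(x).\tag{4}$$

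Next,
$$|\nabla u|\le\Lambda=\Lambda(n,f)\quad\text{in }B_R.\tag{5}$$
Indeed, let $|x|\le R-\frac12$ and $d(x)>0$. Then $u-T$ is positive and harmonic in $B_{d(x)}(x)$. It vanishes at a boundary point, where $|\nabla u|\le CT$ by (4). Hopf's lemma gives $u(x)-T\le Cd(x)$. By (4) again, $u\le C(1+d)$ throughout $B_R$. Now use $|\nabla u|\le Cu$ where $d\le1$, and the harmonic estimate $|\nabla u|\le Cu/d$ where $d>1$.

Finally, define $M>0$ by $\cosh(M\sqrt{c_0/n})=2n\tau/\theta$. Then
$$u\le\tau\ \text{ on }\overline{B_M(p)}\quad\Longrightarrow\quad u(p)\le\theta/2.\tag{6}$$
To see this, note that $\Delta u\ge c_0u$ in this ball. The maximum principle bounds $u$ by $\frac\theta{2n}\sum_i\cosh(\sqrt{c_0}\,(x_i-p_i))$, which solves the corresponding equality and is at least $\tau$ on the boundary.

### Growth from the layer

**Lemma 1.** *There is $c_1>0$ such that $\sup_{B_r(z)}u\ge c_1r$ whenever $\tau\le u(z)\le T$, $r\ge L$ and $B_r(z)\subset B_R$.*

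*Proof.* Center all balls at $z$ and put $S(r)=r^{-1}\sup_{B_r}u$. By (1), the function $g=\min\{(u-\tau/4)^+,\tau/4\}$ vanishes on at least a fraction $\kappa$ of $B_{r/2}$. Also
$$|\nabla g|\le\Lambda1_{\{\tau/4<u<\tau/2\}}\le C\Delta u\quad\text{a.e.}$$
Apply the $L^1$ Poincaré inequality to $g$, and then test $\Delta u\ge0$ against a cutoff function in $B_r$. This gives
$$|\{u>\tau/2\}\cap B_{r/2}|\le Cr\int_{B_{r/2}}\Delta u\le Cr^nS(r).$$
Since $u(z)\ge\tau$ and $(u-\tau/2)^+$ is subharmonic,
$$\tfrac12\sup_{B_{r/4}}u\le\sup_{B_{r/4}}(u-\tau/2)^+\le Cr^{-n}\int_{B_{r/2}}(u-\tau/2)^+\le CrS(r)^2.$$
Thus $S(r/4)\le C_1S(r)^2$ for every admissible radius $r\ge L$.

Let $c_1=\min\{1/C_1,\tau/L\}$. If $S(r)<c_1$, the same inequality passes to $r/4,r/16,\dots$, down to the first such radius $s<L$. This contradicts $S(s)\ge u(z)/s>\tau/L$. ∎

### Growth above the layer

The next proof iterates a boundary improvement of slope, as in Krylov's boundary gradient estimate.

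**Lemma 2.** *There is $c_2>0$ such that $u(p)\ge c_2d(p)$ for all $p\in B_{R/4}$.*

*Proof.* Assume $d=d(p)>0$, and choose $z\in\partial B_d(p)$ with $u(z)=T$. Both $B_d(p)$ and $B_d(z)$ lie in $B_R$. Change coordinates so that $z=0$ and $p=-de_n$. Fix $\eta=\eta(n,\kappa)\in(0,\frac14)$ so that the slab $\{|x_n|\le2\eta\}$ fills at most a fraction $\kappa/2$ of $B_{1/2}$.

We claim that there is $\gamma=\gamma(n,\kappa)\in(0,1)$ such that, for $L\le r\le\eta d$, $a>0$ and $b\ge T$,
$$u\le b+ax_n^+\ \text{ in }B_r\quad\Longrightarrow\quad u\le b+(1-\gamma)ax_n^+\ \text{ in }B_{\eta r}.\tag{7}$$

The set $Z=\{u\le\tau/4\}\cap B_{r/2}$ misses $B_d(p)$, so $x_n\ge-|x|^2/(2d)\ge-\eta r$ on $Z$. By (1), the set $E=Z\cap\{x_n>2\eta r\}$ fills at least a fraction $\kappa/2$ of $B_{r/2}$. Hence it fills at least that fraction of some sphere $\partial B_s$ with $2\eta r<s<r/2$.

The function $h=b+ax_n-u$ is nonnegative and superharmonic in the upper half-ball $B_r^+$, and $h\ge2a\eta r$ on $E$. For $x\in B_{s/2}^+$ and $y\in\partial B_s$ with $y_n>0$, the Poisson kernel of $B_s^+$ is
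$$P(x,y)=\frac{s^2-|x|^2}{n|B_1|s}\Big(|x-y|^{-n}-\big(|x-y|^2+4x_ny_n\big)^{-n/2}\Big)\ge c(n)\frac{x_ny_n}{s^{n+1}}.$$
Therefore
$$h(x)\ge\int_{E\cap\partial B_s}P(x,y)h(y)\,d\mathcal H^{n-1}(y)\ge c(n)\kappa\eta^2\,ax_n\quad\text{in }B_{\eta r}^+.$$
This proves (7), since there is nothing to prove where $x_n\le0$.

Choose $N$ with $(1-\gamma)^N\Lambda\le c_1/2$, and set
$$t=\min\Big\{\eta,\frac{c_1\eta^N}{8\Lambda}\Big\},\qquad r_*=\eta^Ntd.$$
If $r_*<L$, then $d\le C$, and the lemma follows from $u(p)>T$. Assume now that $r_*\ge L$.

Since $u$ is positive and harmonic in $B_d(p)$, the mean value property gives $u\le t^{-2n}u(p)$ in $B_{(1-t^2)d}(p)$. A point $x\in B_{td}$ with $x_n\le0$ has $|x-p|^2\le(1+t^2)d^2$, so it lies within $2t^2d$ of that ball. By (5),
$$u\le b+\Lambda x_n^+\ \text{ in }B_{td},\qquad\text{where }b=t^{-2n}u(p)+2\Lambda t^2d\ge T.$$
Applying (7) $N$ times, together with Lemma 1, gives
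$$c_1r_*\le\sup_{B_{r_*}}u\le b+\tfrac12c_1r_*.$$
Hence $b\ge\frac12c_1r_*\ge4\Lambda t^2d$, which means $u(p)\ge2\Lambda t^{2n+2}d$. ∎

### Conclusion

Let $p\in B_{R/4}$, $u(p)\ge\theta$, $r\ge2\max(L,M)$ and $B_r(p)\subset B_R$. If $\overline{B_{r/2}(p)}$ contains a point $z$ with $\tau\le u(z)\le T$, apply Lemma 1 in $B_{r/2}(z)\subset B_r(p)$.

Otherwise, either $u<\tau$ throughout $\overline{B_{r/2}(p)}$, or $u>T$ throughout it. The first case is excluded by (6). In the second, Lemma 2 gives $u(p)\ge c_2r/2$. This proves Theorem A with $c=\frac12\min(c_1,c_2)$. ∎

## 3. Blow-downs

Let $u$ satisfy the hypotheses of Theorem B, for now in any dimension. If $u>T$ everywhere, it is a positive harmonic function and hence constant. So, after a translation, $u(0)\le T$.

By (5), $|\nabla u|\le\Lambda$ in $\mathbb R^n$. Theorem A, rescaled to arbitrarily large balls and with $2L$ in place of $L$, gives
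$$\sup_{B_r(p)}u\ge cr\quad\text{if }u(p)\ge\theta\text{ and }r\ge2\max(2L,M(\theta)).\tag{8}$$
Here $c$ is independent of $\theta\in(0,\tau]$. Write $u_R(x)=u(Rx)/R$.

**Proposition 3.** *Every sequence $R_j\to\infty$ has a subsequence along which $v_j=u_{R_j}$ converges, locally uniformly and in $H^1_{\rm loc}$, to an inner-stable cone $v$. Moreover, $u(R_jx)\to0$ for a.e. $x\in\{v=0\}$.*

*Proof.* **Compactness.** By Arzelà–Ascoli, a subsequence converges locally uniformly to a Lipschitz function $v\ge0$, harmonic in $\{v>0\}$. The nonnegative measures $\Delta v_j$ and $\Delta v$ have locally uniformly bounded mass. So for each cutoff function $\varphi$,
$$\int|\nabla(v_j-v)|^2\varphi=-\int(v_j-v)\varphi\,d\Delta(v_j-v)-\int(v_j-v)\nabla(v_j-v)\cdot\nabla\varphi\longrightarrow0.$$

**Nondegeneracy.** By (8),
$$\limsup_j u(R_jx)>0\quad\Longrightarrow\quad\sup_{B_r(x)}v\ge cr\ \text{ for all }r>0.\tag{9}$$
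This applies at $x=0$, so $v\not\equiv0$. It also applies wherever $v(x)>0$, which gives the first condition in (2) by continuity.

At almost every zero of $v$, the function $v$ is differentiable with zero gradient, so the conclusion of (9) fails. Thus $u(R_jx)\to0$ at those points. In particular,
$$F_{1/R_j}(v_j)=F(u(R_j\,\cdot))\longrightarrow F_0(v)\quad\text{a.e. and in }L^1_{\rm loc}.$$

**Density.** Let $x\in\partial\{v>0\}$, and fix a ball centered at $x$. For large $j$ it contains points where $u(R_j\,\cdot)>T$. This inequality cannot hold on the whole ball along a subsequence, since $v$ would then be harmonic there, nonnegative and nonzero, with $v(x)=0$.

So there are $x_j\to x$ with $u(R_jx_j)=T$. For fixed $r$ and large $j$, (3) gives
$$|\{v_j\le\tau/(4R_j)\}\cap B_r(x_j)|\ge\kappa|B_r|.$$
Fatou's lemma yields the second condition in (2).

**Stability.** For every $\varepsilon\ge0$, a change of variables gives
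$$I_\varepsilon(w\circ\phi_t^{-1})=\int\big(|(D\phi_t)^{-\mathsf T}\nabla w|^2+F_\varepsilon(w)\big)\det D\phi_t.$$
Both inner variations are therefore integrals of $\nabla w\otimes\nabla w$ and $F_\varepsilon(w)$ against smooth, compactly supported coefficients that depend only on $X$. Hence they pass to the limit. Each $v_j$ is inner-stable for $I_{1/R_j}$, so $v$ is inner-stable for $I_0$.

**Homogeneity.** We use Weiss's monotonicity argument [W]. The quantity
$$W(R)=\int_{B_1}\big(|\nabla u_R|^2+F(Ru_R)\big)-\int_{\partial B_1}u_R^2$$
is bounded for $R\ge1$. Using $\Delta u_R=Rf(Ru_R)$ and $R\,\partial_Ru_R=x\cdot\nabla u_R-u_R$, one integration by parts gives
$$W'(R)=\frac2R\int_{\partial B_1}(x\cdot\nabla u_R-u_R)^2+2\int_{B_1}f(Ru_R)u_R.$$
The last term is nonnegative, so
$$\int_{|x|>1}\frac{(x\cdot\nabla u-u)^2}{|x|^{n+2}}\,dx<\infty.$$
For any $\sigma>0$, the corresponding integral for $v_j$ over $\{|x|>\sigma\}$ equals the one for $u$ over $\{|x|>\sigma R_j\}$. It therefore tends to zero. Hence $x\cdot\nabla v=v$ a.e., and $v$ is one-homogeneous. ∎

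## 4. A Liouville theorem and the proof of Theorem B

**Theorem C.** *Let $u>0$ solve $\Delta u=f(u)$ in $\mathbb R^n$, $n\ge1$, and be inner-stable for $I_1$. Suppose that*
$$|\{u>\tau,\ |\nabla u|<\tfrac12\}\cap B_r|=o(r^n)\quad\text{as }r\to\infty,\tag{10}$$
*and that, for some unit vector $e$,*
$$\liminf_{r\to\infty}\ r^{-n}\int_{B_r}(|\nabla u|-\partial_eu)^2=0.\tag{11}$$
*Then $\nabla u=|\nabla u|\,e$ everywhere.*

The plan is to run a De Giorgi iteration on the tilt of the level sets. It is modeled on Bellettini's argument for stable minimal hypersurfaces [B]. Inequality (13) below is that of Sternberg and Zumbrun [SZ]. The use of $\operatorname{div}(|\nabla u|\nabla u)$ when $\Delta u$ has a sign comes from Cabré, Figalli, Ros-Oton and Serra [CFRS].

*Proof.* Put $\rho=|\nabla u|$ and $dm=\rho^2dx$, and let $\|\cdot\|$ be the norm of $L^2(m)$. On the open set $G=\{\rho>0\}$ put $\nu=\nabla u/\rho$ and $A=|\nabla\nu|$, the Hilbert–Schmidt norm. Splitting $\Delta(\rho\nu)=f'(u)\rho\nu$ into components parallel and orthogonal to $\nu$ gives
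$$\Delta\rho=(f'(u)+A^2)\rho,\qquad\operatorname{div}(\rho^2\nabla\nu)=-\rho^2A^2\nu\quad\text{in }G.\tag{12}$$

For $\zeta\in C_c^\infty(G)$, take $X=\zeta\nu$. The smooth, compactly supported variation $u\circ\phi_t^{-1}$ has initial velocity $-\zeta\rho$. Since $u$ is a critical point of $I_1$, half the second inner variation equals
$$\int|\nabla(\zeta\rho)|^2+f'(u)\zeta^2\rho^2=\|\nabla\zeta\|^2-\|A\zeta\|^2,$$
where we used (12). By stability and mollification,
$$\|A\zeta\|\le\|\nabla\zeta\|\quad\text{for all }\zeta\in\operatorname{Lip}_c(G).\tag{13}$$

**Step 1: a Caccioppoli inequality.** For $k\in[\frac12,1]$ let $w=w_k=(k-\nu\cdot e)^+$, and let $\varphi\in\operatorname{Lip}_c(G)$. Test the $e$-component of the second equation in (12) with $w\varphi^2$. Since $-\nu\cdot e=w-k$ on $\{w>0\}$, we get
$$\|\nabla(w\varphi)\|^2=\|w\nabla\varphi\|^2+\int A^2(w-k)w\varphi^2\,dm.$$
Now $w\le1+k\le3k$, so $w-k\le\frac23w$. By (13), the last integral is at most $\frac23\|\nabla(w\varphi)\|^2$. Thus
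$$\|\nabla(w\varphi)\|^2\le3\|w\nabla\varphi\|^2.\tag{14}$$

**Step 2: a Faber–Krahn inequality.** We claim that, with $C=C(n,f)$,
$$\|\zeta\|\le C\big(1+|\{\zeta\ne0,\ u>\tau\}|^{1/n}\big)\|\nabla\zeta\|\quad\text{for all }\zeta\in\operatorname{Lip}_c(G).\tag{15}$$

The trace and the symmetry of $\partial_{ij}u=\nu_j\partial_i\rho+\rho\,\partial_i\nu_j$ give
$$\Delta u=\partial_\nu\rho+\rho\operatorname{div}\nu,\qquad\nabla\rho=(\partial_\nu\rho)\nu+\rho\,\partial_\nu\nu.$$
Since $\Delta u\ge0$, it follows that
$$2\rho\Delta u=\operatorname{div}(\rho^2\nu)+\rho^2\operatorname{div}\nu,\qquad|\nabla\rho|\le\Delta u+C\rho A.$$
Multiply the identity by $\zeta^2$ and integrate by parts. Then use the bound on $|\nabla\rho|$, Cauchy–Schwarz and (13). This gives
$$\int\zeta^2\rho\,\Delta u\,dx+\int|\nabla(\zeta^2\rho^2)|\,dx\le C\int\big(|\zeta||\nabla\zeta|+A\zeta^2\big)dm\le C\|\zeta\|\,\|\nabla\zeta\|.$$

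On $\{u\le\tau\}$ we have $\rho\le Cu\le C\Delta u$ by (4). On $E=\{\zeta\ne0,\ u>\tau\}$ we use Hölder's inequality and the Euclidean $W^{1,1}$ Sobolev inequality. We obtain
$$\int_{\{u\le\tau\}}\zeta^2dm\le C\int\zeta^2\rho\,\Delta u\,dx,\qquad\int_E\zeta^2dm\le C|E|^{1/n}\int|\nabla(\zeta^2\rho^2)|\,dx.$$
Adding these proves (15).

**Step 3: iteration.** Put
$$Y(r,k)=\Big(r^{-n}\int_{B_r}w_k^2\,dm\Big)^{1/2},$$
which is nondecreasing in $k$. Apply (15) to $\zeta=w_k\varphi$, and then (14), with
$$\varphi=\chi_\sigma\min\{1,(2-2|x|/r)^+\},\qquad\chi_\sigma=\min\{1,(\rho/\sigma-1)^+\}.$$
As $\sigma\downarrow0$, we have $\chi_\sigma\uparrow1$ on $G$ and
$$\int_{B_r}|\nabla\chi_\sigma|^2dm\le4\int_{B_r\cap\{\sigma<\rho<2\sigma\}}|D^2u|^2dx\longrightarrow0.$$
Since $w_k\le2$, we obtain in the limit
$$Y(r/2,k)\le\frac Cr\Big(1+|\{w_k>0,\ u>\tau\}\cap B_r|^{1/n}\Big)Y(r,k).\tag{16}$$

We claim that there are $K,r_0>0$ such that, for $r\ge r_0$, $a>0$ and $\frac12+Ka\le k\le1$,
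$$Y(r,k)\le a\quad\Longrightarrow\quad Y(r/2,\,k-Ka)\le a/2.\tag{17}$$
Indeed, $w_k\rho\ge Ka/2$ on the set $\{w_{k-Ka}>0,\ \rho\ge\frac12\}$. By Chebyshev's inequality, this set has measure at most $4K^{-2}r^n$ in $B_r$. Using (10), and (16) at level $k-Ka$, we find
$$Y(r/2,\,k-Ka)\le C\Big(r^{-1}+\big(4K^{-2}+o(1)\big)^{1/n}\Big)a.$$
The term $o(1)$ depends only on $u$ and $r$. Choosing $K$ and then $r_0$ large proves (17).

Fix $s\ge r_0$ and $0<a\le1/(4K)$. Since $w_1\rho=|\nabla u|-\partial_eu$, hypothesis (11) provides $R\ge s$ with $Y(R,1)\le a$. Iterate (17), with $a,a/2,a/4,\dots$, until the radius lies in $[s,2s)$. The level drops by at most $2Ka\le\frac12$ in total, so every step is allowed. We conclude that
$$\int_{B_s}w_{1-2Ka}^2\,dm\le(2s)^na^2.$$
Letting $a\downarrow0$ gives $\nu=e$ in $G\cap B_s$. Since $s\ge r_0$ was arbitrary, the theorem follows. ∎

**Proof of Theorem B.** Since $n<n^*$, every limit in Proposition 3 has the form $(x\cdot e)^+$, where $e$ may depend on the subsequence. Along such a subsequence,
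$$\nabla u(R_j\,\cdot)\to e\,1_{\{x\cdot e>0\}}\ \text{ in }L^2(B_1),\qquad u(R_j\,\cdot)\to0\ \text{ a.e. in }\{x\cdot e<0\}.$$
Hence the set in (10), at radius $R_j$, has measure $o(R_j^n)$. Every sequence of radii tending to infinity has such a subsequence, so (10) holds. Any one such subsequence gives (11).

By Theorem C, $u(x)=U(x\cdot e)$ with $U$ nondecreasing and $U''=f(U)$. We have $U(0)\le T$ and $U(R_j)/R_j\to1$. Thus $U(t_0)=T$ for some $t_0$, and $U$ is affine with slope $1$ on $[t_0,\infty)$. Uniqueness for the ODE gives $U=V(\cdot-t_0)$. ∎

## 5. The known bounds on $n^*$

Minimizing cones are inner-stable cones, because they satisfy (2) by [AC]. There is a nonflat minimizing cone in $\mathbb R^7$ [DJ]. Hence $n^*\le n_e^*\le7$.

The lower bound $5$ is due to [BMMTV, Theorem 7.9], where the second variation is formulated differently. For completeness we give the reduction for the present definition. It is the usual dimension reduction, followed by a short computation that replaces the appendices of [K]. We use three published results, all of which have counterparts in the proof in [K].

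* **Homogeneity [W].** Let $v\ge0$ be Lipschitz and harmonic in $\{v>0\}$, with vanishing first inner variation for $I_0$. Then its blow-ups at free boundary points are one-homogeneous.
* **Regularity [D, KN].** Let $v$ be a viscosity solution in $B_1$ of $\Delta v=0$ in $\{v>0\}$, $|\nabla v|=1$ on $\partial\{v>0\}$, with $0\in\partial\{v>0\}$. If $(x_n-\sigma)^+\le v\le(x_n+\sigma)^+$ for a small $\sigma=\sigma(n)$, then near $0$ the positive phase is a smooth supergraph, and $v$ is smooth up to its boundary.
* **Classification [CJK, JS].** Let $2\le n\le4$, and let $v$ be a nonzero one-homogeneous solution of that problem. Suppose that $\Omega=\{v>0\}$ is a smooth domain away from $0$, with outer normal $\mathbf n$ and boundary mean curvature $H=\partial_{\mathbf n}|\nabla v|$. Then $v$ is flat provided
$$\int_{\partial\Omega}H\psi^2\le\int_\Omega|\nabla\psi|^2\quad\text{for all }\psi\in C_c^\infty(\mathbb R^n\setminus\{0\}).\tag{18}$$

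In dimension one, (2) forces a cone to vanish on a half-line, and stationarity forces its slope to be $1$. So $n^*\ge2$. Let $v$ be a nonflat inner-stable cone in dimension $n=n^*$, and let $x_0\ne0$ be a free boundary point.

The first four steps in the proof of Proposition 3 apply to $v(x_0+rx)/r$ as $r\downarrow0$, with (2) in place of (8) and (3). Together with [W], they show that each blow-up is an inner-stable cone. By the homogeneity of $v$, it is invariant in the direction of $x_0$, say $e_n$.

Test its inner variations with $\chi(x_n/\ell)(X(x'),0)$, where $\chi\ge0$ is a cutoff function. Dividing by $\ell$ and letting $\ell\to\infty$ shows that its cross-section is an inner-stable cone in $\mathbb R^{n-1}$. Hence every blow-up at $x_0$ is flat.

Consequently, if $g$ is smooth and $g^+$ touches $v$ at $x_0$ from below, then $|\nabla g(x_0)|\le1$. If it touches from above, then $|\nabla g(x_0)|\ge1$. So $v$ is a viscosity solution away from $0$. Uniform convergence to a flat blow-up and (2) give the flatness hypothesis of [D]. Thus $\Omega=\{v>0\}$ is smooth away from $0$, with $\mathbf n=-\nabla v$.

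It remains to verify (18). The gradient of $v$ does not vanish on $\overline\Omega\setminus\{0\}$, since $x\cdot\nabla v=v>0$ in $\Omega$ and $|\nabla v|=1$ on the boundary. Extend $X=-\psi\nabla v/|\nabla v|^2$ to a smooth field with compact support away from $0$. Put $v_t=v\circ\phi_t^{-1}$ and $\Omega_t=\phi_t(\Omega)$. Since $\dot v_t=-X\cdot\nabla v_t$, differentiation and Green's formula give
$$\frac d{dt}I_0(v_t)=-2\int_{\Omega_t}\dot v_t\,\Delta v_t+\int_{\partial\Omega_t}(1-|\nabla v_t|^2)\,X\cdot\mathbf n_t.$$
At $t=0$ both $\Delta v_t$ and the boundary factor $1-|\nabla v_t|^2$ vanish, so only they need to be differentiated. Also $\dot v_0=\psi$ in $\Omega$, and $X=\psi\mathbf n$ on $\partial\Omega$. Therefore
$$0\le\frac12\frac{d^2}{dt^2}\Big|_{t=0}I_0(v_t)=-\int_\Omega\psi\Delta\psi+\int_{\partial\Omega}\big(\psi\,\partial_{\mathbf n}\psi-H\psi^2\big)=\int_\Omega|\nabla\psi|^2-\int_{\partial\Omega}H\psi^2.$$
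This is (18). Since $v$ is not flat, $n^*\ge5$. ∎

**Remark.** The recent preprint [O] extends the classification above to $n=5,6$, as recorded in [F, Theorem 3]. Granting that result, the same reduction gives $n^*=7$, so Theorem B covers all $n\le6$. Nothing above depends on it.
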